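\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{De Sitter Diamond Temperature for Fields of Arbitrary Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The temperature of an observer with a finite lifetime in de Sitter spacetime, and its agreement with the global-embedding-Minkowski-spacetime (GEMS) picture, were derived for conformal fields. We treat a free scalar field of arbitrary mass. We prove that the conformal expression bounds the modular Hamiltonian of a diamond, from below if the mass exceeds the conformal value and from above otherwise. In the first case, and in four or more dimensions, we also prove a local upper bound whose weight is attained at infinite mass. These two sharp bounds hold for the Minkowski double cone as well.

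In de Sitter spacetime we further show that the correction to the conformal expression is exactly two orders lower in the frequency. Hence the diamond temperature and the GEMS picture are valid for energetic quanta of every mass. Slow heavy quanta have a lower temperature, for which the GEMS picture fails.
\end{abstract}

\section{Introduction}

An eternal static observer in de Sitter (dS) spacetime sees the same temperature for all fields \cite{GH}. An observer with a finite lifetime has access only to a diamond, and the thermal time hypothesis \cite{CR,MR} reads his temperature off the modular flow of that diamond. For the observer at static radius $r_0$ with lifetime $-\tau\le t\le\tau$ in dS spacetime of radius $R$, Tian \cite{Tian} found
\begin{equation}\label{tian}
\beta=2\pi(R^2-r_0^2)^{1/2}\,\frac{\cosh(\tau/R)-\cosh(t/R)}{\sinh(\tau/R)},
\end{equation}
and showed that this agrees with the GEMS picture \cite{DL}. The derivation uses conformal invariance. A footnote of \cite{Tian} suggests that this assumption might be removable.

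The conformal case is now well understood in Minkowski spacetime \cite{HL,CHM,LM} and in dS spacetime \cite{Frob}. Much less is known with a mass, and the results we are aware of concern flat space. Arias, Blanco, Casini and Huerta \cite{ABCH} defined local temperatures by relative entropy and argued that they are independent of the mass at high energy. For a ball of radius $b$, numerical work \cite{BCM} indicates that the momentum block $\mathsf M$ of the modular Hamiltonian grows with the mass from its conformal value. A triangular profile at large mass has been found on lattices \cite{EDTP,JT} and in an expansion for the interval \cite{Baranov}. Hollands, Longo and Morsella \cite{HLM} proved $0\le\mathsf M\le2\pi b$. Very recently, Arias and Fondevila \cite{AF} constructed the modular eigenvectors of an interval in two dimensions, with a formal high-frequency expansion. It has also long been expected that the mass changes the modular generator only by a term of lower order \cite{Saffary,BM}. The argument in \cite{BM} needs the massive vacuum to be thermal on the null boundary, but its two-point function there has a mass-dependent correction \cite{SS}.

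In this paper we determine how far eq.~(\ref{tian}) holds for a massive scalar field. We enclose the exact modular Hamiltonian between two explicit local expressions and show that both weights are optimal. In Minkowski spacetime of dimension $d\ge4$, a special case is
\begin{equation}\label{flatM}
\pi\,\frac{b^2-r^2}{b}\le\mathsf M\le2\pi(b-r)\qquad\text{for every mass}.
\end{equation}
We then derive eq.~(\ref{tian}) as the high-frequency temperature of every mass, and find where the GEMS picture breaks down. The main tool is a comparison principle for Euclidean evolutions with a monotone generator. No expansion in the mass is involved.

\section{Modular energy of a diamond and the eternal observer}\label{sec:setup}

Consider a real scalar field with $(\Box+m^2)\phi=0$, $m>0$, in the Bunch--Davies vacuum of $d$-dimensional dS spacetime, $d\ge2$. Any curvature coupling is included in $m$. We write
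\[
n=\frac{d-2}{2},\qquad m_c^2=\frac{n(n+1)}{R^2},\qquad \mu^2=m^2-m_c^2 ,
\]
so that $\mu=0$ is the conformal field. After an isometry, the observer's diamond has as its base a ball $B=\{\chi<\alpha\}$ in the equator $S^{d-1}$, where
\[
R\tan\alpha=(R^2-r_0^2)^{1/2}\sinh(\tau/R),\qquad 0<\alpha\le\pi/2 .
\]
Put $r=R\sin\chi$ and $b=R\alpha$, and let $B'$ be the rest of the equator. The formulas for Minkowski spacetime are those with $R\to\infty$ at fixed $b$. Our proofs cover that case directly.

Let $\Phi=(f,g)$ be real smooth Cauchy data with compact support in $B$, and let $\Delta$ be the one-particle modular operator of the diamond. The modular Hamiltonian is the quadratic form
\[
S(\Phi)=-\ip{\Phi}{\log\Delta\,\Phi},
\]
which we call the modular energy. It equals the relative entropy, in the diamond, between the coherent state $\Phi$ and the vacuum \cite{CLR}. The block in eq.~(\ref{flatM}) is defined by $S(0,g)=\frac12\ip g{\mathsf Mg}$.

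The vacuum is prepared by the action $I[\phi]=\int(|\nabla\phi|^2+m^2\phi^2)$ on a Euclidean hemisphere (or half-space). Let $D(f)$ be the minimum of $I$ over fields equal to $f$ on $B$ and to zero on $B'$. Let $N(f)$ be the minimum when the values on $B'$ are free. The momentum and field correlators on $B$ are then $D/2$ and $N^{-1}/2$. On the completion $\mathcal H$ of the test functions in the norm $D$, the operator $C=D^{-1}N$ is self-adjoint with $0<C<1$. The eigenvalue $1$ is excluded by unique continuation.

For complex data put $p=C^{-1/2}D^{-1}g$. The squared one-particle norm of $\Phi$ is
\[
\tfrac14\sum_\pm\big(f\pm ip,\,(1\pm C^{1/2})(f\pm ip)\big)_D ,
\]
and that of $\bar\Phi$ is obtained by $C^{1/2}\to-C^{1/2}$. Since $\Delta$ is the ratio of these two forms, it acts on $f\pm ip$ as $(1\mp C^{1/2})/(1\pm C^{1/2})$. For real data this gives a form of the standard Gaussian formula \cite{FG,AF},
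\begin{equation}\label{S}
S(\Phi)=\int c\,h(c)\,d\nu_f(c)+\int h(c)\,d\nu_g(c),\qquad h(c)=\int_0^1\frac{ds}{1-s^2c},
\end{equation}
where $\nu_f$ and $\nu_g$ are the spectral measures of $C$ in the vectors $f$ and $D^{-1}g$.

We shall choose coordinates in which the action reads
\begin{equation}\label{action}
I[u]=\int_0^\pi\big(\|u'\|^2+\ip{u}{A(\theta)u}\big)\,d\theta ,
\end{equation}
with $B'$ at $\theta=0$ and $B$ at $\theta=\pi$. The first choice is that of \cite{CHM}, in which the Euclidean metric is
\[
\Omega^2(d\theta^2+ds^2_{H^{d-1}}),\qquad \Omega=\frac{R\sin\alpha}{\cosh y-\cos\alpha\cos\theta},
\]
with $y$ the radial distance in the hyperbolic space $H^{d-1}$. With $u=\Omega^n\phi$, the data become $\hat f=\Omega^nf$ and $\hat g=\Omega^{n+1}g$, and
\begin{equation}\label{hyp}
A(\theta)=L+V(\theta),\qquad L=-\nabla^2_{H^{d-1}}-n^2\ge0,\qquad V=\mu^2\Omega^2 .
\end{equation}

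If $A=a^2$ does not depend on $\theta$, then $D=a\coth\pi a$ and $N=a\tanh\pi a$. Equation (\ref{S}) then gives $S=S_0$, where
\begin{equation}\label{S0hyp}
S_0=\pi\big(\|\hat g\|^2+\ip{\hat f}{A(\pi)\hat f}\big).
\end{equation}
This happens for the conformal field, and also for the eternal observer ($\alpha=\pi/2$) at any mass. In general we take eq.~(\ref{S0hyp}) as the definition of $S_0$. In the original variables (see eq.~(\ref{parts}) below), with $T_{00}=\frac12(g^2+|\nabla f|^2+m^2f^2)$, it reads
\begin{equation}\label{S0}
S_0=\int_B\Big(\beta_0T_{00}+\frac{\pi n\cos\alpha}{R\sin\alpha}f^2\Big),\qquad
\beta_0=2\pi R\,\frac{\cos\chi-\cos\alpha}{\sin\alpha}.
\end{equation}
For the eternal observer $\beta_0=2\pi(R^2-r^2)^{1/2}$, as expected.

\section{Thermodynamics of a massive field for an observer with finite lifetime}

When $\mu\ne0$ and $\alpha<\pi/2$, the operator $A$ depends on $\theta$. Besides $S_0$ we then need a second local expression,
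\begin{equation}\label{Sinf}
S_\infty=\int_B\Big(\beta_\infty T_{00}+\frac{\pi n\cos\alpha}{r}f^2\Big),\qquad \beta_\infty=2\pi R\sin(\alpha-\chi).
\end{equation}
In Minkowski spacetime $\beta_0$ and $\beta_\infty$ are the two sides of eq.~(\ref{flatM}).

\begin{theorem}
Parts (a)--(c) hold in both dS and Minkowski spacetime.
\begin{itemize}
\item[(a)] For $d\ge2$, $S\ge S_0$ if $\mu^2\ge0$, and $S\le S_0$ if $\mu^2\le0$.
\item[(b)] For $d\ge4$ and $\mu^2\ge0$,
\[
S_0\le S\le S_\infty\le(1+\cos\alpha)\,S_0 .
\]
\item[(c)] For $d\ge4$, $\ \lim_{m\to\infty}S(0,g)=\frac12\int_B\beta_\infty g^2$.
\item[(d)] In dS spacetime, for $d\ge2$ and every $m>0$, there is a constant $c_1$ independent of $\Phi$ such that
\[
|S-S_0|\le c_1\big(\|\hat f\|^2+\|(1+L)^{-1/2}\hat g\|^2\big).
\]
The right side is two orders lower than $S_0$. This order cannot be lowered, and in particular $S\ne S_0$, unless $\mu=0$ or $\alpha=\pi/2$.
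\item[(e)] In Minkowski spacetime with $d\ge4$, data of angular momentum $\ell$ with $j\equiv\ell+n-1\ge mb$ obey $S\le e^{8\sqrt{mb/j}}\,S_0$.
\end{itemize}
\end{theorem}

We prove (a), (b) and (e) here. The longer computations for (c) and (d) are in Appendix \ref{app:twist}.

\subsection{A comparison principle}

First let $A(\theta)$ in eq.~(\ref{action}) be a smooth real symmetric matrix. Assume:
\begin{quote}
(P) On each interval $[0,\theta]$, $0<\theta\le\pi$, the action is positive for nonzero functions that vanish at one of the two ends.
\end{quote}
Define $D(\theta)$ and $N(\theta)$ by $u'(\theta)=Du(\theta)$ and $u'(\theta)=Nu(\theta)$, for the solutions of $u''=Au$ with $u(0)=0$ and $u'(0)=0$ respectively. By (P) these matrices exist and $D>0$. Also $D>N$, because $D-N$ is the action of the difference of two such solutions with the same value at $\theta$. We allow $N$ to be indefinite. Put
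\[
G=\int_0^1\diag\big(N(1-s^2D^{-1}N)^{-1},\,(D-s^2N)^{-1}\big)\,ds,\qquad H=\diag(A,1).
\]
Then $G(\pi)$ is the matrix of the form (\ref{S}), and $G=O(\theta)$ as $\theta\to0$.

\begin{lemma}
(i) If $A$ is nonincreasing, then $G(\pi)\ge\pi H(\pi)$. If $A$ is nondecreasing, then $G(\pi)\le\pi H(\pi)$.

(ii) If $\gamma>0$ and $e^{\gamma\theta}A$ is nondecreasing, then $G(\pi)\le\gamma^{-1}(e^{\pi\gamma}-1)H(\pi)$.
\end{lemma}

Part (i) is a continuous, symplectic relative of Ando's inequality $(e^{X/2}e^Ye^{X/2})^{1/2}\ge e^X$ for Hermitian $Y\ge X$ \cite{Ando}, and of its extension to several factors \cite{Uchiyama}. We prove it by a maximum principle.

\begin{proof}
Extend $A$ evenly, and let $M(\theta)$ propagate $(u,u')$ from $-\theta$ to $\theta$. Set
\[
\mathcal A=\begin{pmatrix}0&1\\A&0\end{pmatrix},\qquad
\mathcal Y=\begin{pmatrix}0&D^{-1}\\N&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
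\]
Then $M'=\mathcal AM+M\mathcal A$. Splitting a solution into even and odd parts shows that its data at $\pm\theta$ are $(1\pm\mathcal Y)\eta$ for some vector $\eta$. Hence
\[
M=\frac{1+\mathcal Y}{1-\mathcal Y}=e^K,\qquad K=2\int_0^1\mathcal Y(1-s^2\mathcal Y^2)^{-1}ds .
\]
The eigenvalues of $\mathcal Y^2$ are real and less than $1$, so those of $K$ lie in $\mathbb R\cup i(-\pi,\pi)$. Thus $x=\operatorname{ad}K$ has its spectrum in the strip $|\im x|<2\pi$. Computing $M'M^{-1}$ in two ways gives $x^{-1}(e^x-1)K'=(1+e^x)\mathcal A$, that is, $K'=x\coth(x/2)\,\mathcal A$. In the same strip,
\[
\frac x2\coth\frac x2=1-\int_0^\infty\big(e^{i\rho x}+e^{-i\rho x}-2\big)\frac{\pi\,d\rho}{2\sinh^2\pi\rho}.
\]
Conjugation by $\diag(1,i)$ turns $K$ into $2iJG$ and $\mathcal A$ into $iJH$. The matrices $U_\rho=e^{2\rho JG}$ are real and symplectic, so $U_\rho^{-1}JHU_\rho=JU_\rho^THU_\rho$. We obtain
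\[
G'=H-\mathcal LH,\qquad
\mathcal LZ=\int_0^\infty\big(U_\rho^TZU_\rho+U_{-\rho}^TZU_{-\rho}-2Z\big)\frac{\pi\,d\rho}{2\sinh^2\pi\rho}.
\]
The flow $U_\rho$ preserves $G$, so $\mathcal LG=0$. Therefore, for a smooth scalar function $k(\theta)$ with $k(0)=0$ and $k'\ge1$, the difference $Y=G-kH$ satisfies
\begin{equation}\label{flow}
Y'=k^{-1}\mathcal LY+H-(kH)',\qquad Y(0)=0 .
\end{equation}
The coefficient $k^{-1}\mathcal L$ is continuous on $[0,\pi]$, since $\mathcal L=O(\theta^2)$.

Regard eq.~(\ref{flow}) as a linear equation for $Y$. If the integral in $\mathcal L$ is restricted to $\rho>\epsilon$, then $k^{-1}\mathcal L$ is a positivity-preserving map minus a multiple of the identity. By the Dyson series its propagator preserves positive semidefinite matrices. This property survives the limit $\epsilon\to0$, which is uniform on compact subintervals of $(0,\pi]$. So $Y$ has the sign of the source $H-(kH)'$ whenever that sign is fixed.

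For $k=\theta$ the source is $-\theta H'$, which proves (i). For $k=(e^{\gamma\theta}-1)/\gamma$ it is $-k(H'+\gamma H)\le0$, which proves (ii).
\end{proof}

Appendix \ref{app:limit} verifies (P) and carries these inequalities over to the field, in each of the cases below.

\subsection{The two bounds}

In eq.~(\ref{hyp}), $\Omega$ is nonincreasing in $\theta$ because $\cos\alpha\ge0$. So $A$ is nonincreasing for $\mu^2\ge0$ and nondecreasing for $\mu^2\le0$, and part (a) follows from the Lemma.

For the upper bound we use the freedom to slice the same Euclidean space differently. Expand $\phi=r^{-n}\sum\psi\,Y_\ell$ in spherical harmonics, where $r$ is the radius of the spheres of symmetry. The harmonics decouple in $S$. Each has the action
\[
\int\Big[|\nabla\psi|^2+\Big(\mu^2+\frac{j(j+1)}{r^2}\Big)\psi^2\Big],\qquad j=\ell+n-1,
\]
on the quarter $r>0$ of a two-sphere (or plane), with $\psi=0$ on the axis $r=0$. For $d\ge4$ we have $j\ge0$.

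Take any conformal coordinates with metric $w^2(dy^2+d\theta^2)$ in which $B'$ lies on $\theta=0$ and $B$ on $\theta=\pi$. The action has the form (\ref{action}) with
\begin{equation}\label{W}
A=-\partial_y^2+W,\qquad W=w^2\Big(\mu^2+\frac{j(j+1)}{r^2}\Big).
\end{equation}
We set $W=+\infty$ on the part of the strip $0<\theta<\pi$ that lies beyond the axis. The form $\pi H(\pi)$ equals $E[2\pi w]$, where, with $x=R\chi$,
\[
E[\beta]=\frac12\sum\int\beta\Big[r^{2n}g_\ell^2+\big(\partial_x(r^nf_\ell)\big)^2+\Big(\mu^2+\frac{j(j+1)}{r^2}\Big)r^{2n}f_\ell^2\Big]dx .
\]
An integration by parts gives
\begin{equation}\label{parts}
E[\beta]=\int_B\Big[\beta T_{00}-\frac n2\Big(\frac{\beta}{R^2}+\frac{\partial_x\beta\,\partial_xr}{r}\Big)f^2\Big].
\end{equation}
In particular $E[\beta_0]=S_0$ and $E[\beta_\infty]=S_\infty$. For $d\ge4$ and $\mu^2\ge0$, $E[\beta]$ is increasing in $\beta$.

Now use polar coordinates $(\sigma,\theta)$ about the edge of $B$, with $\sigma$ the geodesic distance and $y=\log\tan(\sigma/2R)$. Then
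\begin{equation}\label{polar}
w=R\sin\frac\sigma R,\qquad r=R\Big(\sin\alpha\cos\frac\sigma R+\cos\alpha\sin\frac\sigma R\cos\theta\Big).
\end{equation}
In Minkowski spacetime $w=\sigma=e^y$ and $r=b+\sigma\cos\theta$. The mass term in $W$ is now independent of $\theta$, while $r$ is nonincreasing. Hence $W$ is nondecreasing, and the Lemma gives $S\le E[2\pi w]=S_\infty$. Finally,
\[
\frac{\beta_\infty}{\beta_0}=\Big(1-\cot\alpha\,\tan\frac{\alpha-\chi}{2}\Big)^{-1}\le1+\cos\alpha ,
\]
which completes the proof of (b).

For the inertial observer $\cos\alpha=1/\cosh(\tau/R)$. Thus the relative error of the conformal expression is exponentially small in the lifetime, uniformly in $m\ge m_c$ and in $\Phi$.

\subsection{The flat case}

In Minkowski spacetime with $d\ge4$, Hardy's inequality $\int r|\nabla f|^2\ge n^2\int f^2/r$ shows that $S_\infty\le2\pi b\int T_{00}$. So (b) strengthens the bound of \cite{HLM} for balls.

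To prove (e) we interpolate between the two slicings. Set $b=1$, let $z=r+ix_E$ be the coordinate on the Euclidean quadrant, and for $q\ge1$ put
\[
y+i\theta=\log(z-1)-\frac{q-1}{q+1}\log(z+1).
\]
The derivative of this map has negative imaginary part on the convex quadrant, so the map is injective. It sends $B'$ to $\theta=0$ and $B$ to $\{\theta=\pi,\ y<0\}$. It sends the axis to the graph of a decreasing function $\theta=\Theta(y)$, $y>0$, and the quadrant to the region below these last two curves. With $Z=z+q$ we have $w=|F|$, where
\[
F=\frac{dz}{d(y+i\theta)}=\frac{q+1}{2}\Big(z-q+\frac{q^2-1}{Z}\Big).
\]
Moreover $\partial_\theta r=-\im F$ and $\partial_\theta\log w=-\im F'$, with
\[
\im F=\frac{q+1}{2}\,x_E\Big(1-\frac{q^2-1}{|Z|^2}\Big),\qquad
\im F'=(q+1)(q^2-1)\frac{x_E(r+q)}{|Z|^4}.
\]
Using $|Z|\ge r+q$,
\[
\im F-r\im F'\ge\frac{q+1}{2}\,x_E\Big(1-\frac{q^2}{(r+q)^2}-\frac{2q^2r}{(r+q)^3}\Big)\ge0 ,
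\]
so $w/r$ is nondecreasing in $\theta$. Also $r^2\im F'\le\frac12(q+1)(q^2-1)\le q^3$. Therefore
\[
\partial_\theta W\ge-2m^2w^2\im F'\ge-\gamma W,\qquad \gamma=2m^2q^3/j^2 .
\]
On $B$ we have $2\pi w=\beta_0(q+1)/(q+r)\le(1+1/q)\beta_0$. Part (ii) of the Lemma then gives $S\le(1+1/q)e^{\pi\gamma}S_0$. The choice $q=\sqrt{j/m}$ makes $\gamma=2/q$, and (e) follows since $1+2\pi<8$.

\section{Massive quanta and the embedding in Minkowski spacetime}

Let $P$ and $Q$ be the birth and the death of the observer, seen as points of the embedding Minkowski spacetime. The conformal Killing field of the embedding diamond with these tips is
\[
\xi(X)=\frac{2\pi}{(P-Q)^2}\big[(X-P)^2(Q-X)+(X-Q)^2(X-P)\big].
\]
On the dS hyperboloid $X\cdot(X-P)=\frac12(X-P)^2$, and likewise for $Q$. Hence $X\cdot\xi=0$, and $\xi$ restricts to the conformal Killing field of the dS diamond. The observer's world line is a plane section of the hyperboloid through $P$ and $Q$, so $\xi$ is tangent to it. The norm of $\xi$ is
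\begin{equation}\label{chord}
|\xi|=2\pi\,\frac{|X-P|\,|X-Q|}{|P-Q|}.
\end{equation}
This is $\beta_0$ on $B$ and eq.~(\ref{tian}) on the world line. It is the GEMS identity of \cite{Tian}, and it is purely geometric. What must be decided is whether $|\xi|$ is an inverse temperature for a massive field. Following \cite{ABCH}, we measure the inverse temperature at an event by the ratio $S/\mathcal E$ for excitations localized there. Here $\mathcal E$ is their energy in the frame $\xi/|\xi|$ of the observer.

\paragraph{Energetic quanta.}
Let $(T,\mathbf X)$ be conformally flat coordinates centered on the diamond. On the slice of constant $T$ through a given event, take the data
\[
\phi=k^{-1}e\cos(\mathbf k\cdot\mathbf X),\qquad \partial_T\phi=e\sin(\mathbf k\cdot\mathbf X),\qquad k=|\mathbf k| ,
\]
where $e$ is a smooth envelope supported near the event. As $k\to\infty$ the energy has a finite nonzero limit. By the standard energy estimates, the $L^2\oplus H^{-1}$ norm of the data is $O(1/k)$ on each slice.

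In dS spacetime, part (d) now gives $S-S_0=O(k^{-2})$. In Minkowski spacetime with $d\ge4$, the energy in each fixed partial wave tends to zero by the Riemann--Lebesgue lemma. Applying (b) to the low partial waves and (a), (e) to the high ones gives $S-S_0\to0$.

Up to $O(k^{-2})$, $S_0$ is the flux of $T_{ab}\xi^b$ through $B$. The divergence of this current is proportional to $(\nabla\cdot\xi)T^a{}_a$, and $T^a{}_a$ is a combination of $\Box\phi^2$ and $\phi^2$. After integration by parts, the flux through the slice of the event therefore differs from $S_0$ by $O(1/k)$. That flux is the integral of $|\xi|$ against the positive energy density. Letting the envelope shrink to the event, we get
\begin{equation}\label{hot}
\lim_{\operatorname{supp}e\to X}\ \lim_{k\to\infty}\frac S{\mathcal E}=|\xi(X)| .
\end{equation}
So eq.~(\ref{tian}) and its GEMS interpretation hold at high frequency for every mass, in every direction and at every moment of the observer's life. Equation (\ref{hot}) also shows that the weight $\beta_0$ in (a) cannot be improved.

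\paragraph{Slow heavy quanta.}
Let $d\ge4$, and take data $(0,g)$ on $B$, for which $\mathcal E=\frac12\int g^2$. Send $m\to\infty$ and then shrink the support of $g$. By (c), $S/\mathcal E\to\beta_\infty$, so the weight in (b) is optimal too. For the inertial observer at the middle of his life, the two regimes give
\[
\beta_0=2\pi R\tanh\frac{\tau}{2R},\qquad \beta_\infty=2\pi R\tanh\frac\tau R .
\]
For a short lifetime, heavy quanta thus have half the temperature of energetic ones.

In the embedding spacetime the base of the diamond has radius $R\sinh(\tau/R)$, and the observer is at the distance $R(1-e^{-\tau/R})$ from its edge. By the flat version of (c), a heavy field there has
\[
\beta_\infty^{\rm GEMS}=2\pi R\,(1-e^{-\tau/R})<2\pi R\tanh\frac\tau R .
\]
A massless field there has $\beta_0$, which is smaller still. Hence the GEMS picture fails for slow heavy quanta at every finite lifetime. Agreement returns as $\tau\to\infty$.

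\section{Concluding remarks}

Conformal invariance can be dropped from the derivation of eq.~(\ref{tian}) in a precise sense. The formula is the high-frequency inverse temperature of a free scalar field of any mass. At finite frequency the conformal expression is a one-sided bound, and for $m\ge m_c$, $d\ge4$ it is accurate to within the factor $1+\cos\alpha$. It is exact only for the conformal field or the eternal observer.

We have not obtained the modular Hamiltonian in closed form. Our proof of the upper bound needs a nonnegative centrifugal term, which is why it is stated for $d\ge4$. The constant in (d) is not controlled in the flat limit, where we prove only the weaker statement (e). It would be interesting to know whether $S(0,g)$ is monotone in the mass, as the numerical results of \cite{BCM} suggest, and whether the comparison principle extends to interacting fields.

\appendix

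\section{From matrices to the field}\label{app:limit}

\paragraph{Condition (P).}
For $A\ge0$ it is obvious. The remaining case is eq.~(\ref{hyp}) with $-m_c^2<\mu^2<0$, so that $d\ge3$. We use the sharp Sobolev inequality on the sphere \cite{Aubin},
\[
\int(|\nabla\phi|^2+m_c^2\phi^2)\ge m_c^2\,|S^d|^{2/d}\,\|\phi\|_{2d/(d-2)}^2 .
\]
Let $u$ vanish at one end of $[0,\theta]$, and let $I_0[u]$ be its action with $V=0$. Reflect $u$ about the other end and extend it by zero to a circle of length $2\pi$. By conformal invariance this defines a function on $S^d$ for which the left side is $2I_0[u]$. The volume $\int\Omega^d$ over $[0,\theta]$ is at most $|S^d|/2$, so H\"older's inequality gives $m_c^2\int\Omega^2u^2\le I_0[u]$. Hence
\begin{equation}\label{coercive}
I[u]\ge(m^2/m_c^2)\,I_0[u]>0 .
\end{equation}

\paragraph{Approximation.}
We approximate in two steps.

First, where the potential is unbounded we replace it by its minimum with a constant. This concerns $V$ in Minkowski spacetime and $W$ in eq.~(\ref{W}), both of which are nonnegative. The monotonicity hypotheses are preserved. As the constant grows, the actions increase to the true one, including the Dirichlet condition on the axis.

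Second, we restrict $u(\theta)$ to increasing finite-dimensional spaces of test functions. These are chosen to exhaust the test functions in the local $H^1$ norms and to contain $f$, $g$ and, when needed, $A(\pi)f$. Here $f,g$ denote the data in the variables of eq.~(\ref{action}). Compression preserves (P) and monotonicity. If the resulting matrix is not smooth, we mollify $A$ (or $e^{\gamma\theta}A$) keeping its value at $\pi$. This is harmless because $D$ and $N$ are continuous in $A\in L^1$.

In both steps the measures in eq.~(\ref{S}) converge weakly on $[0,1]$. Indeed, for $t>0$,
\begin{align*}
\int\frac{d\nu_g}{1+tc}&=\max\big\{2\ip g{u(\pi)}-I[u]-tI[v]:\ u(0)=0,\ v(\pi)=u(\pi)\big\},\\
\int\frac{tc\,d\nu_f}{1+tc}&=\min\big\{I[u]+tI[v]:\ u(0)=0,\ u(\pi)+v(\pi)=f\big\},
\end{align*}
and the total masses $D^{-1}(g)$ and $D(f)$ are given by the same problems with $v$ omitted. In the first step these extrema converge, by weak compactness of the optimizers and lower semicontinuity of the increasing actions. In the second step they converge because the restricted pairs are dense among the admissible ones. For this density, note that the ends of the $y$ range have zero capacity, the edge of $B$ being of codimension two. One can therefore truncate the values of $u,v$ and cut them off slowly in $y$, after subtracting a fixed test function to make the constraint homogeneous. Since $1$ and the functions $(1+tc)^{-1}$ span a dense subspace of $C[0,1]$, weak convergence follows.

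Consequently, an upper bound on the integral of any nonnegative lower semicontinuous function passes to the limit. Applied to $h$ and $ch$, this proves all the upper bounds. In eq.~(\ref{W}) it does so for data vanishing near $r=0$. Such data are dense in $H^1\oplus L^2$ for $d\ge4$, and $S$ is lower semicontinuous, so the restriction can be dropped.

For the lower bound, where $\mu^2\ge0$, invert the matrix inequality to $G^{-1}\le(\pi H)^{-1}$. It gives
\[
\int\frac{d\nu_f}{h}\le\frac{\|f\|^2}{\pi},\qquad
\int\frac{d\nu_g}{ch}\le\frac{\ip f{A(\pi)f}}{\pi}\quad\text{for }g=A(\pi)f ,
\]
and these also pass to the limit. Now use the Cauchy--Schwarz inequality $\ip fg^2\le\int\varphi\,d\nu_f\int\varphi^{-1}d\nu_g$. With $f=g$ and $\varphi=1/h$ it gives $S(0,g)\ge\pi\|g\|^2$. With $g=A(\pi)f$ and $\varphi=ch$ it gives $S(f,0)\ge\pi\ip f{A(\pi)f}$. This is $S\ge S_0$.

\section{The high-frequency and large-mass limits}\label{app:twist}

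We use a Euclidean problem with a twisted boundary condition, related to the one used for modular eigenvectors in \cite{ACHP,AF}. Hats on the data are omitted. Since $S(f,g)=S(f,0)+S(0,g)$, we assume $f=0$ or $g=0$. We write $\lesssim$ for an inequality up to a constant.

Extend $A$ evenly to $[-\pi,\pi]$. The operator $\mathcal Y$ at $\theta=\pi$ is a contraction on $\mathcal H\oplus\mathcal H^*$. For $|s|<1$, let $u_s$ be the solution with data $\Psi(\pm\pi)=(1\pm\mathcal Y)(1-s\mathcal Y)^{-1}\Phi$, built from the even and odd extensions of the minimizers of $I$. It is the unique solution of finite action with
\begin{equation}\label{bc}
(1-s)\Psi(\pi)+(1+s)\Psi(-\pi)=2\Phi .
\end{equation}
Equation (\ref{S}) becomes
\begin{equation}\label{Stw}
2S=\int_{-1}^1\big(\ip f{\delta_2}+\ip g{\delta_1}\big)ds,\qquad(\delta_1,\delta_2)=\tfrac12\big[\Psi(\pi)-\Psi(-\pi)\big],
\end{equation}
with a nonnegative integrand.

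Put $s=\tanh\pi\lambda$ and $u_s=2\cosh(\pi\lambda)e^{\lambda\theta}v_\lambda$. Then $v_\lambda$ is annihilated by
\[
P_\lambda=-(\partial_\theta+\lambda)^2+A .
\]
The sums of the values at $\pm\pi$ of $v_\lambda$ and of $(\partial_\theta+\lambda)v_\lambda$ are $f$ and $g$. As an operator, $P_\lambda$ will act on antiperiodic functions in $L^2$.

A superscript $0$ refers to a constant $A=a^2\ge0$. In that case
\begin{equation}\label{v0}
v^0_\lambda(\theta)=\sum_\pm\frac{e^{(\pm a-\lambda)\theta}}{2\cosh\pi(\pm a-\lambda)}\,\frac{f\pm g/a}{2}.
\end{equation}
In a Fourier series, $P^0_\lambda$ acts as $a^2-z^2$ with $z\in\lambda+i(\mathbb Z+\frac12)$, and $2\pi\|v^0_\lambda\|^2=\sum_z\|(a^2-z^2)^{-1}(g+zf)\|^2$. Of the two factors $|z\pm a|$, one is at least $(|z|^2+a^2)^{1/2}$. The other is at least $\frac12$, and the sum of its inverse squares is $\lesssim\omega^{-1}$, where $\omega=1+\big|a-|\lambda|\big|$. Therefore
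\begin{equation}\label{est}
\|(P^0_\lambda)^{-1}\|\le\frac2{|\lambda|},\qquad
\|v^0_\lambda\|^2\lesssim\ip f{\omega^{-1}f}+\ip g{\omega^{-1}(1+a^2+\lambda^2)^{-1}g}.
\end{equation}

\subsection*{Proof of (d)}

Take $a=\sqrt L$ and $\Lambda=(1+L)^{1/2}$. In dS spacetime $V$ and $V'$ are bounded. By eq.~(\ref{coercive}) and the Poincar\'e inequality, $I$ is equivalent to $\int(\|u'\|^2+\|\Lambda u\|^2)$ on functions vanishing at one end. So $\mathcal H$ is the same space with and without $V$.

The operator $P_\lambda$ is bijective for each $\lambda$: one solves the inhomogeneous equation with Dirichlet conditions at $\pm\pi$, and then corrects the boundary values by the unique solution of eq.~(\ref{bc}). Its inverse is bounded and continuous in $\lambda$. For large $|\lambda|$, eq.~(\ref{est}) and a Neumann series apply. Together these give
\begin{equation}\label{res}
\|P_\lambda^{-1}\|\lesssim(1+|\lambda|)^{-1}.
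\end{equation}

Assume first that the data have compact spectral support in $a>0$. Apply Green's identity to $u_s-u_s^0$ and $u^0_s(-\theta)$. The first function has data $(s\pm1)(\delta-\delta^0)$ at $\pm\pi$. The second satisfies eq.~(\ref{bc}) with $s\to-s$ and $g\to-g$. The result is
\[
2\ip f{\delta_2-\delta^0_2}+2\ip g{\delta_1-\delta^0_1}=\int_{-\pi}^\pi\ip{u^0_s(-\theta)}{Vu_s(\theta)}\,d\theta .
\]
By eq.~(\ref{Stw}),
\[
S-\pi\big(\|g\|^2+\ip f{Lf}\big)=\pi\int d\lambda\int_{-\pi}^\pi\ip{v^0_\lambda(-\theta)}{Vv_\lambda(\theta)}\,d\theta .
\]
Insert $v_\lambda=v^0_\lambda-P_\lambda^{-1}Vv^0_\lambda$, and call the contribution of the second term $\mathcal R$. We have $\int d\lambda\,(1+|\lambda|)^{-1}\omega^{-1}\lesssim(1+a)^{-1/2}$, so eqs.~(\ref{est}) and (\ref{res}) give
\begin{equation}\label{rem}
|\mathcal R|\lesssim\|\Lambda^{-1/4}f\|^2+\|\Lambda^{-5/4}g\|^2 .
\end{equation}

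The first term is computed from eq.~(\ref{v0}). For two signed spectral values $a_1,a_2$ with difference $x$,
\[
\int\frac{d\lambda}{\cosh\pi(a_1-\lambda)\cosh\pi(a_2-\lambda)}=\frac{2x}{\sinh\pi x}.
\]
So these two spectral components are paired by the operator
\[
\frac{\pi x}{\sinh\pi x}\int_0^\pi\cosh(x\theta)V\,d\theta=\pi V(\pi)-\pi\int_0^\pi\frac{\sinh x\theta}{\sinh\pi x}\,V'\,d\theta .
\]
The term $\pi V(\pi)$ completes $S_0$. In the other term we use
\[
\frac{\sinh x\theta}{\sinh\pi x}=\frac1{2\pi}\int\frac{\sin\theta\,e^{i\rho x}}{\cosh\rho+\cos\theta}\,d\rho .
\]
With $\varphi_\rho=\cos(\rho a)f+a^{-1}\sin(\rho a)g$, we arrive at
\begin{equation}\label{first}
S-S_0=-\frac12\int_0^\pi d\theta\int d\rho\,\frac{\sin\theta}{\cosh\rho+\cos\theta}\,\ip{\varphi_\rho}{V'(\theta)\varphi_\rho}+\mathcal R .
\end{equation}
Since $\|\varphi_\rho\|\le\|f\|+(1+|\rho|)\|\Lambda^{-1}g\|$, the bound in (d) follows. The form $S$ is closed, so this bound and eqs.~(\ref{rem}), (\ref{first}) extend to all test data.

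Finally let $\mu\ne0$ and $\alpha<\pi/2$, so that $V'$ has a strict sign for $0<\theta<\pi$. Take $g=0$ and test functions $f_k$ of unit norm, supported in a fixed compact set and tending weakly to zero. Then $\mathcal R\to0$ by eq.~(\ref{rem}). For $|\rho|\le1$, finite propagation speed keeps $\varphi_\rho$ in a fixed compact set, and $\int_{-1}^1\cos^2(\rho a)\,d\rho\ge\frac12$. Hence the integral in eq.~(\ref{first}) stays bounded away from zero. This shows that the order in (d) is exact.

\subsection*{Proof of (c)}

By (b) and density in $L^2$, it suffices to prove $\liminf S(0,g)\ge\pi\|g\|^2$ in the coordinates (\ref{polar}), for a single partial wave supported in $0<\sigma<b$. Equation (\ref{Stw}) reads
\[
S(0,g)=\pi\int\ip g{v_\lambda(\pi)}\,d\lambda ,
\]
and the integrand is nonnegative.

Choose $\sigma_0<\sigma_1<\sigma_2<\sigma_3<b$, with $\sigma<\sigma_0$ on the support of $g$. Choose $\epsilon>0$ smaller than $w$ on that support. We keep only the range
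\begin{equation}\label{range}
\epsilon\mu\le|\lambda|\le\mu\,w(\sigma_0).
\end{equation}
The reference operator is $a^2=-\partial_y^2+\mu^2w_*^2$, with $w_*=w(\min(\sigma,b))$. We have $W\ge\mu^2w_*^2$ everywhere, and $W_1=W-\mu^2w_*^2$ is bounded independently of $\mu$ for $\sigma\le\sigma_3$. Let $\eta_1(y)$ rise smoothly from $0$ to $1$ between $\sigma_1$ and $\sigma_2$. Let $\eta(y)$ fall smoothly from $1$ to $0$ between $\sigma_2$ and $\sigma_3$. Constants below are independent of $\mu$ and $\lambda$.

Suppose that $v$ is real and antiperiodic, and that $P_\lambda v=F$ for $\sigma>\sigma_1$. Pairing with $\eta_1^2v$ gives
\[
\int\big[|\nabla(\eta_1v)|^2+(W-\lambda^2)\eta_1^2v^2\big]=\int\big[\eta_1^2vF+\eta_1'^2v^2\big].
\]
In this region $W-\lambda^2\gtrsim\mu^2$, so
\begin{equation}\label{agmon}
\|\nabla(\eta_1v)\|+\mu\|\eta_1v\|\lesssim\|F\|/\mu+\|v\| .
\end{equation}
The same holds for $P^0_\lambda$. If $P_\lambda v=F$ everywhere, then
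\[
P^0_\lambda(\eta v)=\eta F-W_1\eta v-2\eta'\partial_yv-\eta''v .
\]
Equations (\ref{est}) and (\ref{agmon}) give $\mu\|\eta v\|\lesssim\|F\|+\|v\|$. As $\eta+\eta_1\ge1$, we conclude that $\|v\|\lesssim\|F\|/\mu$ for large $\mu$.

Now $\eta v^0_\lambda$ has the same boundary source $g$ as $v_\lambda$. It satisfies the equation up to the error
\[
F_\lambda=W_1\eta v^0_\lambda-2\eta'\partial_yv^0_\lambda-\eta''v^0_\lambda ,
\]
and $\|F_\lambda\|\lesssim\|v^0_\lambda\|\lesssim\|g\|/\mu$ by eqs.~(\ref{agmon}) and (\ref{est}). The difference $e_\lambda=v_\lambda-\eta v^0_\lambda$ solves $P_\lambda e_\lambda=-F_\lambda$, so $\|e_\lambda\|\lesssim\|g\|/\mu^2$. Green's identity with $\eta v^0_{-\lambda}$ yields
\[
\ip g{e_\lambda(\pi)}=-\int\big(\eta v^0_{-\lambda}F_\lambda+e_\lambda F_{-\lambda}\big)=O(\mu^{-2}).
\]
Its integral over the range (\ref{range}) tends to zero.

It remains to integrate the reference term. From eq.~(\ref{v0}),
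\[
v^0_\lambda(\pi)=\frac1{2a}\Big[\frac1{1+e^{2\pi(\lambda-a)}}-\frac1{1+e^{2\pi(\lambda+a)}}\Big]g .
\]
The integral of this multiplier over the range (\ref{range}) lies between $0$ and $1$. It approaches $1-\epsilon\mu/a$ uniformly for $a/\mu$ in compact subsets of $(\epsilon,w(\sigma_0))$. On test functions $a^2/\mu^2\to w_*^2$, so the spectral measure of $a/\mu$ in $g$ converges to the distribution of $w$ under $g^2dy$. Therefore
\[
\liminf_{m\to\infty}S(0,g)\ge\pi\int(1-\epsilon/w)\,g^2\,dy .
\]
Letting $\epsilon\to0$ proves (c).

\end{document}
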